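\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\sL{{\sf L}}
\def\sR{{\sf R}}
\def\tr{{\sf T}}
\def\one{\mathbf{1}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Symbol Sequences of Shrinking Points for\\ Piecewise-Linear, Continuous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonance tongues of piecewise-linear, continuous maps often narrow to zero width at shrinking points. Simpson and Meiss unfolded these points for periodic solutions with rotational symbol sequences, and suggested that a larger class of sequences behaves in the same way. We identify this class: its members are obtained from rotational sequences by inserting one fixed word after every symbol. We unfold their shrinking points in any dimension $N$, and show that every non-terminating type occurs in a tongue of attracting solutions when $N$ is large. Our main result is the converse. For periods $n<2N$, outside a set of maps of codimension three and away from bifurcations of shorter cycles, no other sequence gives a shrinking point.
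\end{abstract}

\section{Introduction}
\label{sec:INTRO}

Near a border-collision bifurcation, a piecewise-smooth, continuous map is approximated by a map that is affine on each side of a hyperplane, the {\em switching manifold} \cite{DiBu08}. The regions of parameter space in which such a map has an attracting periodic solution are its resonance tongues. In a two-parameter diagram a tongue usually looks like a chain of lenses joined at {\em shrinking points}. Yang and Hao \cite{YaHa87} found this geometry for a circle map, and it also occurs in models such as friction oscillators \cite{SzOs09}.

Simpson and Meiss \cite[Th.~9]{SiMe09} unfolded shrinking points in $N$ dimensions. They assumed that the symbol sequence of the periodic solution is {\em rotational}, that is, it records a rigid rotation of a circle cut into two arcs. When two particular points of the solution lie on the switching manifold, there is an invariant polygon, and two lenses bounded by four curves of border-collision folds meet. The rotational assumption is retained in later work on nonlinear terms \cite{SiMe10} and on nearby dynamics \cite{Si17,Si18}. It holds for solutions on an invariant circle that crosses the switching manifold twice \cite{Si24}.

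Most sequences, however, are not rotational. Simpson and Meiss saw non-rotational lens chains arise from an iterate of the map, and proposed that the rotational sequences are the simplest members of some larger class with generic lens chains \cite[\S9]{SiMe09}. For piecewise-linear circle maps, pinching is the rule with two break points \cite{CaGa96} and is non-generic with three or more \cite{Bo25}; see also \cite{GlMa25}. In $\R^N$ no invariant circle is given in advance, and to our knowledge the class has not been determined.

The difficulty is the following. A cycle with two points on the switching manifold has four possible symbol sequences. At a shrinking point two of these also have a multiplier equal to one. For rotational sequences a symmetry makes this automatic, and the question is whether any other algebraic identity can do the same. We define {\em block-rotational} sequences in \S\ref{sec:BLOCK} and prove the following.
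\begin{itemize}
\item The unfolding of \cite{SiMe09} holds for block-rotational sequences in every dimension. Near a non-terminating shrinking point it accounts for all period-$n$ solutions close to the polygons (Th.~\ref{th:unfold}).
\item Let $n<2N$. In a generic two-parameter family, a period-$n$ cycle with two points on the switching manifold is at a block-rotational shrinking point, or is at a corner where no multiplier equals one, or arises from a resonance of a shorter cycle (Th.~\ref{th:class}).
\item Every non-terminating block-rotational type occurs, for large $N$, with attracting solutions in both lenses (Th.~\ref{th:real}).
\end{itemize}
Much of the first statement could be obtained by applying \cite{SiMe09} to an iterate, as its authors anticipated. The second is the main result. We do not know whether the restriction $n<2N$ is needed. For any $N$ and $n$ we show that a transversal shrinking point of any other kind would be destroyed by weak coupling to additional variables (Cor.~\ref{co:anyN}).

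The paper proceeds as follows. In \S\ref{sec:FRAME} periodic solutions are reduced to a scalar problem for two circulant matrices. Block-rotational sequences are introduced in \S\ref{sec:BLOCK} and their shrinking points are unfolded in \S\ref{sec:UNFOLD}. Section \ref{sec:RANK} collects facts about submatrices of the Fourier matrix, which lead to the classification in \S\ref{sec:CLASS}. Attracting examples are the subject of \S\ref{sec:REAL}, and \S\ref{sec:CONC} discusses what remains open. The longer proofs are in the appendices.

\section{A scalar framework for periodic solutions}
\label{sec:FRAME}

We study the map of $\R^N$, $N\ge2$, given by
\begin{equation}
f(x)=\begin{cases} A_\sL x+b, & s\le0,\\ A_\sR x+b, & s\ge0,\end{cases}
\qquad s=e_1^\tr x,\qquad A_\sR=A_\sL+c\,e_1^\tr .
\label{eq:f}
\end{equation}
The switching manifold is $\Sigma=\{s=0\}$. Put
\[
\chi_J(z)=\det(I-zA_J)\quad(J=\sL,\sR),\qquad \beta=e_1^\tr\,{\rm adj}(I-A_\sL)\,b .
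\]
Throughout we make the usual nondegeneracy assumption $\beta\neq0$.

Let $n\ge2$ and $G=\mathbb{Z}/n\mathbb{Z}$. A {\em symbol sequence} is a function $\cT:G\to\{\sL,\sR\}$. We write $L$ and $R$ for the sets on which it equals $\sL$ and $\sR$. Its shifts are $\cT^{(i)}_k=\cT_{k+i}$, and $\cT^{\overline{i}}$ is $\cT$ with its $i^{\rm th}$ symbol changed. It is {\em primitive} if its $n$ shifts are distinct.

A {\em $\cT$-cycle} is a solution of $x_{k+1}=A_{\cT_k}x_k+b$, $k\in G$. It is {\em admissible}, and so an orbit of $f$, if its first components satisfy $s_k\le0$ on $L$ and $s_k\ge0$ on $R$. Let
\[
M_\cT=A_{\cT_{n-1}}\cdots A_{\cT_0},\qquad D_\cT=\det(I-M_\cT).
\]
We call $\cT$ {\em singular} if $D_\cT=0$. This property is unchanged by shifts.

An admissible $n$-cycle partitions $G$ into sets $G_+$, $G_-$, $G_0$ according to the sign of $s_k$. Its {\em itineraries} are the $2^{|G_0|}$ sequences that equal $\sR$ on $G_+$ and $\sL$ on $G_-$. We call the cycle {\em primitive} if all of its itineraries are primitive. If a cycle of minimal period $n$ has an itinerary $\mathcal{X}^q$ with $q>1$, then $M_\mathcal{X}$ has an eigenvalue $\theta\ne1$ with $\theta^q=1$. So non-primitive cycles occur only at resonances of shorter sequences.

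Let $Z$ be the cyclic shift, $(Zv)_k=v_{k-1}$, and let $Z_\lambda$ be $Z$ with its corner entry multiplied by $\lambda$, so that $Z_\lambda^n=\lambda I$. With $\Pi_L$, $\Pi_R$ the coordinate projections, define
\[
B_\cT(\lambda)=\chi_\sL(Z_\lambda)\Pi_L+\chi_\sR(Z_\lambda)\Pi_R,\qquad B_\cT=B_\cT(1),\qquad C_J=\chi_J(Z).
\]

\begin{lemma}
\label{le:scalar}
For every $\cT$ we have $\det(I-\lambda M_\cT)=\det B_\cT(\lambda)$. The vector $s\in\R^G$ of first components of a $\cT$-cycle satisfies
\begin{equation}
B_\cT s=C_\sL w+C_\sR u=\beta\one,\qquad w=\Pi_Ls,\quad u=\Pi_Rs .
\label{eq:scalar}
\end{equation}
If some sequence of length $n$ is nonsingular, this is a bijection from $\cT$-cycles onto the solutions of (\ref{eq:scalar}).
\end{lemma}

\begin{proof}
The matrix determinant lemma gives
\begin{equation}
\chi_\sL(z)-\chi_\sR(z)=z\,e_1^\tr{\rm adj}(I-zA_\sL)\,c .
\label{eq:transfer}
\end{equation}
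The block-cyclic matrix $I-Z_\lambda\otimes A_\sL-Z_\lambda\Pi_R\otimes ce_1^\tr$ has determinant $\det(I-\lambda M_\cT)$. For small $\lambda$, the same lemma and (\ref{eq:transfer}) evaluate this determinant as
\[
\det\chi_\sL(Z_\lambda)\,\det\big(I-\chi_\sL(Z_\lambda)^{-1}(\chi_\sL-\chi_\sR)(Z_\lambda)\Pi_R\big)=\det B_\cT(\lambda).
\]
Both sides are polynomials, so they agree for all $\lambda$.

A $\cT$-cycle satisfies $(I-Z\otimes A_\sL)x=Zu\otimes c+\one\otimes b$. Applying $e_1^\tr{\rm adj}(I-zA_\sL)$ with $z=Z$ gives $C_\sL s=(C_\sL-C_\sR)u+\beta\one$, which is (\ref{eq:scalar}).

Finally let $\cS$ be nonsingular. The equations of a $\cT$-cycle are those of an $\cS$-cycle with extra terms $\pm c\,s_k$ where the two sequences differ. So $s$ determines the cycle. Conversely, given a solution $s$ of (\ref{eq:scalar}), solve these equations with the extra terms prescribed. By the calculation above, the resulting first components $\tilde s$ satisfy $B_\cS\tilde s=\beta\one+(B_\cS-B_\cT)s=B_\cS s$. Hence $\tilde s=s$.
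\end{proof}

\section{Block-rotational symbol sequences}
\label{sec:BLOCK}

\begin{definition}[Block-Rotational Symbol Sequence]
Let $d\in G$ have order $q$ and let $0<l<q$. A sequence $\cS$ is {\em block-rotational} with data $(l,d)$ if
\[
\cS_{kd}=\begin{cases}\sL, & k=0,\ldots,l-1,\\ \sR, & k=l,\ldots,q-1,\end{cases}
\]
and $\cS$ is constant on each of the other cosets of $\langle d\rangle$. We write $\check\cS=\cS^{\overline0}$ and $\hat\cS=\cS^{\overline{ld}}$.
\end{definition}

For $q=n$ these are the rotational sequences of \cite{SiMe09}. In general $\cS$ is a rotational sequence of length $q$ with one word of length $n/q-1$ inserted after every symbol. For example, inserting $\sL$ in ${\sf LLRR}$ gives the non-rotational sequence ${\sf LLLLRLRL}$.

The next lemma is known; see \cite{SiTu17} for $q=n$ and \cite{Ga21} in general.

\begin{lemma}
\label{le:words}
Suppose $\cS_0=\sL$ and $j\ne0$. Then $\cS^{\overline0\,\overline j}=\cS^{(-d)}$ if and only if $\cS$ is block-rotational with data $(l,d)$ and $j=ld$. In that case $\cS$ is primitive, and $\check\cS$ and $\hat\cS$ are both primitive exactly when $2\le l\le q-2$.
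\end{lemma}

\begin{proof}
The identity says that $\cS_k\ne\cS_{k-d}$ exactly for $k=0,j$. The number of changes around each coset of $\langle d\rangle$ is even. So both changes lie in $\langle d\rangle$, and the first claim follows. A period of $\cS$ preserves the only non-constant coset and the run of $\sL$'s in it, so it is zero. Up to shifts, $\check\cS$ and $\hat\cS$ are given by the same definition with $l-1$ and $l+1$ in place of $l$. They have period $d$ when these numbers are $0$ and $q$ respectively.
\end{proof}

\section{Unfolding shrinking points}
\label{sec:UNFOLD}

\begin{definition}[Shrinking Point]
Let $\cS$ be block-rotational with $2\le l\le q-1$. The map is at an {\em $\cS$-shrinking point} if $\check\cS$ is nonsingular and the $\check\cS$-cycle is admissible with $G_0=\{0,ld\}$. The shrinking point is {\em terminating} if $l=q-1$.
\end{definition}

Let $t$ be the vector of first components of the $\check\cS$-cycle, and put $t^\pm_k=t_{k\pm d}$. At a shrinking point $t$ and $t^+$ are both admissible $\cS$-cycles, by Lem.~\ref{le:words}. So is every point of the segment $[t,t^+]$. The $n$ shifts of this segment close up into $n/q$ polygons with $q$ sides, which are permuted by $f$.

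\begin{theorem}
\label{th:unfold}
Let (\ref{eq:f}) be a $C^K$ function ($K\ge2$) of two parameters, with an $\cS$-shrinking point at the origin. Suppose that $\eta=t_0$ and $\nu=t_{ld}$ can be used as the parameters. Then the following hold near the origin, with all coefficients evaluated there.
\begin{enumerate}[label=\alph*)]
\item We have
\begin{equation}
\Delta:=\frac{D_\cS}{D_{\check\cS}}=\frac{\eta}{t_d}+\frac{\nu}{t_{(l-1)d}}+O(\eta^2+\nu^2).
\label{eq:Delta}
\end{equation}
The $\cS$ and $\check\cS$-cycles are admissible in $\Psi_1=\{\eta,\nu\ge0\}$ and meet in border-collision folds on its two edges.
\item If $l\le q-2$, then $\hat\cS$ is nonsingular. There are $C^K$ functions $g_1,g_2$ with $g_i(0)=g_i'(0)=0$ and
\[
g_1''(0)=-\frac{2t_d}{t_{(l-1)d}\,t_{(l+1)d}}<0,\qquad g_2''(0)=-\frac{2t_{(l-1)d}}{t_d\,t_{-d}}<0,
\]
such that the $\cS$ and $\hat\cS$-cycles are admissible in $\Psi_2=\{\eta\le g_1(\nu),\ \nu\le g_2(\eta)\}$ and meet in border-collision folds on its two edges.
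\item If $l\le q-2$, there are no other admissible $n$-cycles near the polygons. In particular there are none outside $\Psi_1\cup\Psi_2$.
\end{enumerate}
\end{theorem}

For $q=n$, parts (a) and (b) are the theorem of \cite{SiMe09}, without its hypotheses on $D_{\hat\cS}$ and on the gradient of $D_\cS$. Explicit coefficients in that case are known from \cite{SiMe10,Si17}. We give a direct proof from (\ref{eq:scalar}).

\begin{proof}
Write $\alpha=ld$. Let $c_k$ be the $k^{\rm th}$ column of $C_\sL-C_\sR$ and let $h^k=B_{\check\cS}^{-1}c_k$. Then $s$ is a $\cT$-cycle if and only if
\begin{equation}
s=t-\sum_{\check\cS_k=\sR,\ \cT_k=\sL}s_kh^k+\sum_{\check\cS_k=\sL,\ \cT_k=\sR}s_kh^k .
\label{eq:update}
\end{equation}
Since $\check\cS^{\overline0}=\cS$ and $\check\cS^{\overline\alpha}=\cS^{(-d)}$, we have $\Delta=1+h^0_0=1+h^\alpha_\alpha$. Applying (\ref{eq:update}) to the $\check\cS^{(\pm d)}$-cycles $t^\pm$ gives
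\begin{equation}
t^+=t-t_dh^0+\nu h^{(l-1)d},\qquad t^-=t+\eta h^d-t_{(l-1)d}h^\alpha .
\label{eq:shifts}
\end{equation}
Component $0$ of the first equation gives $\Delta=\eta/t_d$ when $\nu=0$. Component $\alpha$ of the second gives $\Delta=\nu/t_{(l-1)d}$ when $\eta=0$. This proves (\ref{eq:Delta}). Note that $t_d,t_{(l-1)d}<0$.

Put $a_1=h^\alpha_0$, $a_2=h^0_\alpha$, and
\[
F_1=a_2\eta-\Delta\nu,\qquad F_2=a_1\nu-\Delta\eta .
\]
By (\ref{eq:shifts}), at the origin $a_1=-t_{-d}/t_{(l-1)d}$ and $a_2=-t_{(l+1)d}/t_d$. By (\ref{eq:update}), any $\hat\cS$-cycle $\hat t$ satisfies $\Delta\hat t_0+a_1\hat t_\alpha=\eta$ and $a_2\hat t_0+\Delta\hat t_\alpha=\nu$. Hence
\begin{equation}
(a_1a_2-\Delta^2)\,(\hat t_\alpha,\hat t_0)=(F_1,F_2),\qquad a_1a_2-\Delta^2=-D_{\hat\cS}/D_{\check\cS}.
\label{eq:hat}
\end{equation}
Similarly, (\ref{eq:update}) for an $\cS$-cycle $s$ and for its shift by $-d$ gives
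\begin{equation}
\Delta\,(s_0,\ s_{(l-1)d},\ s_\alpha,\ s_{-d})=(\eta,\ \nu,\ -F_1,\ -F_2).
\label{eq:four}
\end{equation}
In particular, if $\Delta=0$ then an $\cS$-cycle exists only at the origin.

Suppose $(\eta,\nu)\neq0$ and $\eta\nu\ge0$. By (\ref{eq:Delta}), $s_0/t_d=\eta/(\Delta t_d)$ lies within $o(1)$ of $[0,1]$. So by (\ref{eq:shifts}), $s=t-s_0h^0$ is close to the segment $[t,t^+]$. All components other than those in (\ref{eq:four}) then have the correct sign. Thus the $\cS$-cycle is admissible exactly when $s_0,s_{(l-1)d}\le0\le s_\alpha,s_{-d}$. The $\check\cS$-cycle is admissible exactly in $\Psi_1$.

Let $l\le q-2$. Then $a_1,a_2>0$. By (\ref{eq:hat}), $\hat\cS$ is nonsingular and its cycle is admissible exactly when $F_1,F_2\le0$. The implicit function theorem and (\ref{eq:Delta}) identify this region with $\Psi_2$ and give $g_1,g_2$. Away from the origin, $\Delta<0$ and $F_1,F_2\ge0$ in $\Psi_1$, while $\Delta>0$ and $\eta,\nu\le0$ in $\Psi_2$. By (\ref{eq:four}) the $\cS$-cycle is admissible exactly in $\Psi_1\cup\Psi_2$. On each edge one of the four components vanishes, and the two cycles coincide up to a shift. A cycle near the polygons has, after a shift, itinerary $\cS$, $\check\cS$ or $\hat\cS$. This proves the theorem for $l\le q-2$.

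Let $l=q-1$, so that $\alpha=-d$. It remains to show that $F_1\ge0$. The matrix $B_{\hat\cS}$ commutes with $Z^d$, so it splits into blocks on the eigenspaces of $Z^d$. At the origin its kernel has dimension at most two, because it differs from $B_{\check\cS}$ in two columns. The kernel contains $t-t^+$, so $Z^d$ acts on it with order $q\ge3$. Hence exactly two blocks are singular, and they are complex conjugates. Therefore $D_{\hat\cS}$ does not change sign near the origin.

The block for the eigenvalue $1$ provides a continuously varying $\hat\cS$-cycle $\hat t$. At the origin it is the average of the vectors $Z^{kd}t$, so $\hat t_\alpha<0$. By (\ref{eq:hat}), $F_1$ does not change sign. It is positive for $\eta=0$, $\nu\ne0$, so $F_1\ge0$.
\end{proof}

\section{Ranks of Fourier submatrices}
\label{sec:RANK}

Let $\Gamma$ be the group of $n^{\rm th}$ roots of unity and let $X=\Gamma\setminus\{1\}$. For $v\in\C^G$ write $v(\omega)=\sum_kv_k\omega^k$. Then (\ref{eq:scalar}) implies
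\begin{equation}
\chi_\sL(\omega)w(\omega)+\chi_\sR(\omega)u(\omega)=0,\qquad\omega\in X.
\label{eq:fourier}
\end{equation}
These equations are linear in the values of $\chi_\sL$ and $\chi_\sR$. We will therefore regard the cycle as given and solve for the map.

For $\Omega\subset\Gamma$, let $V_\Omega\subset\C^G$ be the span of the vectors $(\omega^k)_{k\in G}$ with $\omega\in\Omega$. For $A\subset G$, let $r_\Omega(A)$ be the rank of the matrix $[\omega^k]_{\omega\in\Omega,\,k\in A}$. Given a partition $G_+,G_-,G_0$ of $G$, define
\[
\delta(\Omega)=r_\Omega(G_+\cup G_0)+r_\Omega(G_-\cup G_0)-|\Omega| .
\]
This function is submodular, and is invariant under conjugation and under $\Omega\mapsto\theta\Omega$ for $\theta\in\Gamma$. We have
\begin{align}
\dim(V_\Omega\cap\C^{G_+})+\dim(V_\Omega\cap\C^{G_-})&=|\Omega|-\delta(\Omega),\label{eq:P1}\\
r_\Omega(G_+)+r_\Omega(G_-)&=|\Omega|-|G_0|+\delta(\Gamma\setminus\Omega).\label{eq:P2}
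\end{align}
The first identity is the rank-nullity theorem. The second is the first applied to the space of vectors with $v(\omega)=0$ on $\Omega$.

By (\ref{eq:P1}), $\delta(\Omega)\ge r_\Omega(G_0)$. Equality holds exactly when every $v\in V_\Omega$ that vanishes on $G_0$ has its restriction to $G_+$ in $V_\Omega$. We call $\Omega$ {\em tight} if $\delta(\Omega)=r_\Omega(G_0)=|G_0|$.

A coset of a subgroup $H\subset G$ is {\em mixed} if it is contained in neither $G_+$ nor $G_-$. The number of mixed cosets is $\delta(H^\perp)$, where $H^\perp=\{\omega:\omega^h=1\text{ for all }h\in H\}$.

For a sequence $\cT$, let $\rho$ be the function $\delta$ of the partition $R,L,\emptyset$. By (\ref{eq:P2}), $\rho(\Omega)=\rho(\Gamma\setminus\Omega)$. The next three lemmas are proved in Appendix \ref{sec:A}.

\begin{lemma}
\label{le:cut}
If $\cT$ is primitive then $\rho(\Omega)\ge1$ for $\Omega\neq\emptyset,\Gamma$. Suppose also that $|L|,|R|\ge2$, and that no subgroup $H\ne0,G$ has exactly one mixed coset. Then $\rho(\Omega)\ge2$ whenever $2\le|\Omega|\le n-2$.
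\end{lemma}

\begin{lemma}
\label{le:tight}
Suppose all sequences that equal $\sR$ on $G_+$ and $\sL$ on $G_-$ are primitive. Let $\Omega\ne\Gamma$ be tight.
\begin{enumerate}[label=\alph*)]
\item If $|G_0|=1$, then $\Omega$ lies in a coset of $H^\perp$ for some subgroup $H\ne0$ with exactly one mixed coset.
\item If $|G_0|=2$, then $|\Omega|<2n/3$. Moreover, $\Omega$ contains no set that contains $1$, is closed under conjugation, and generates $\Gamma$.
\end{enumerate}
\end{lemma}

The following is a variant of Bernstein's description of Hadamard products of linear spaces \cite{Be20}. Products and quotients of vectors are taken componentwise.

\begin{lemma}
\label{le:had}
Let $U,W\subset\C^E$ be subspaces, neither contained in a coordinate hyperplane. There is a partition of $E$ into nonempty sets $\Omega_k$ such that the closure of $\{w/u:u\in U,\,w\in W\}$ has dimension
\[
\sum_k\big(\dim U|_{\Omega_k}+\dim W|_{\Omega_k}-1\big).
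\]
\end{lemma}

For $s,s'\in\C^G$, write $u,w$ and $u',w'$ for their restrictions to $R$ and $L$. We call $s$ {\em regular} for $\cT$ if the only solutions $s'$ of
\begin{equation}
u(\omega)w'(\omega)=w(\omega)u'(\omega),\qquad\omega\in X,
\label{eq:reg}
\end{equation}
are the multiples of $s$. This is a Zariski-open condition. The core of the classification is the next lemma, proved in Appendix \ref{sec:B}.

\begin{lemma}
\label{le:key}
Let $|G_0|\le2$, and suppose that every sequence agreeing with $\cT$ off $G_0$ is primitive. Then some $s$ that vanishes on $G_0$ is regular for $\cT$, unless $G_0=\{i,j\}$ has two elements and $\cT^{\overline i\,\overline j}$ is a shift of $\cT$.
\end{lemma}

\section{Classifying shrinking points}
\label{sec:CLASS}

Let $\mathcal{M}_N$ be the vector space of all triples $(A_\sL,c,b)$ in (\ref{eq:f}). A cycle with exactly two points on $\Sigma$ is at a {\em corner} if all four of its itineraries are nonsingular.

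\begin{theorem}
\label{th:class}
Let $2\le n<2N$. There is a closed semialgebraic set $\mathcal{B}\subset\mathcal{M}_N$ of codimension at least three with the following property. If $f\notin\mathcal{B}$ and $\beta\ne0$, then every primitive, admissible $n$-cycle of $f$ has at most two points on $\Sigma$. Furthermore:
\begin{enumerate}[label=\alph*)]
\item If it has two, then either it is at a corner or, after a shift, it is the $\check\cS$-cycle of a non-terminating $\cS$-shrinking point for some block-rotational $\cS$.
\item If it has one, then at least one of its two itineraries is nonsingular, unless some non-primitive sequence of length $n$ is singular.
\end{enumerate}
\end{theorem}

A generic two-parameter family misses $\mathcal{B}$. The theorem therefore describes all continua of period-$n$ points in such a family, away from bifurcations of shorter cycles.

\begin{corollary}
\label{co:continua}
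Let $f$ be as in Th.~\ref{th:class}. Suppose that no non-primitive sequence of length $n$ is singular, and that no orbit whose period is a proper divisor of $n$ meets $\Sigma$. Then each connected component of the set of points of minimal period $n$ is a point, a segment, a ray, or one of the polygons of a non-terminating, block-rotational shrinking point.
\end{corollary}

\begin{proof}
By hypothesis all cycles of minimal period $n$ are primitive, and every admissible $\cT$-cycle with $\cT$ primitive has minimal period $n$. By Lem.~\ref{le:scalar} the admissible $\cT$-cycles form a convex polyhedron that contains no line. It has at most one point if $\cT$ is nonsingular. By Th.~\ref{th:class}, only the vertices of the polygons have two singular itineraries, and these itineraries differ in two symbols.

A polyhedron of dimension two or more would have a facet of positive dimension on which some $s_i$ vanishes. Then $\cT$ and $\cT^{\overline i}$ would both be singular, which is impossible. So the polyhedra are points, segments and rays, and two of positive length can meet only at a vertex of a polygon.
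\end{proof}

Only the polygons produce a pinch. To see this, place $f$ in a two-parameter family and assume, as in Th.~\ref{th:unfold}, that the vanishing first components can be used as parameters. A cycle with a nonsingular itinerary and at most one point on $\Sigma$ stays admissible in at least a half-disc, so its region has positive width. This covers the ends of the segments and rays.

At a corner, elimination as in (\ref{eq:update}) gives, for each itinerary, an invertible $2\times2$ system relating the two small components to the parameters. The four cycles are thus admissible in four curvilinear sectors, each sharing an edge with the next. Their union stays connected when its vertex is removed, whereas $\Psi_1\cup\Psi_2$ does not.

The theorem also has a consequence with no restriction on $N$.

\begin{corollary}
\label{co:anyN}
Let $N,n\ge2$. Suppose $f$ has a primitive, admissible $n$-cycle with exactly two points on $\Sigma$ and a nonsingular itinerary. Suppose that the two corresponding first components $\eta,\nu$ have independent gradients on $\mathcal{M}_N$. Append coordinates that map to zero until the dimension exceeds $n/2$.

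If no itinerary is a shift of a block-rotational sequence with $G_0$ shifted to $\{0,ld\}$, then corners are open and dense among the nearby maps with $\eta=\nu=0$.
\end{corollary}

\begin{proof}
These maps form a manifold of codimension two, so $\mathcal{B}$ is nowhere dense in it. Being at a corner is an open condition on this manifold.
\end{proof}

We now prove the theorem.

\begin{proof}[Proof of Th.~\ref{th:class}]
Let $\mathcal{P}$ be the real vector space of conjugation-symmetric families $(\chi_\sL(\omega),\chi_\sR(\omega))_{\omega\in X}$. It has dimension $p=2(n-1)$. We first construct an exceptional set $\mathcal{B}_0\subset\mathcal{P}$. There are finitely many sign patterns $G_+,G_-,G_0$ whose itineraries are all primitive, so we may fix one.

{\em Strata.} For a real vector $s$ with this pattern, let $\Omega$ be the set of $\omega$ with $(u(\omega),w(\omega))\ne0$. It contains $1$ and is closed under conjugation. It generates $\Gamma$, since otherwise the pattern would be periodic.

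Consider the pairs consisting of such an $s$, up to scaling, and a point of $\mathcal{P}$ satisfying (\ref{eq:fourier}). For fixed $\Omega$, the vector $s$ has at most $|\Omega|-\delta(\Omega)-1$ degrees of freedom, by (\ref{eq:P1}). Equation (\ref{eq:fourier}) imposes $|\Omega|-1$ independent real conditions on $\mathcal{P}$. So the stratum of pairs with a given $\Omega$ has dimension at most
\begin{equation}
p-\delta(\Omega).
\label{eq:count}
\end{equation}

Consider the stratum $\Omega=\Gamma$, for which $\delta=|G_0|$. If an itinerary $\cT$ is singular, take $s'\ne0$ with $B_\cT s'=0$. It is not a multiple of $s$, because $\beta\ne0$, and it also satisfies (\ref{eq:fourier}). So either $\chi_\sL$ and $\chi_\sR$ have a common zero in $X$, or $s$ is not regular for $\cT$. If $|G_0|\le2$ and we are not in the exceptional case of Lem.~\ref{le:key}, the pairs with one of these two properties form a set of dimension at most
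\begin{equation}
p-|G_0|-1 .
\label{eq:count2}
\end{equation}

{\em Three or more points on $\Sigma$.} Any two columns of $[\omega^k]_{\omega\in\Omega}$ are independent, because $\Omega$ contains $1$ and generates $\Gamma$. A relation among three columns could be taken real. Its coefficients would be nonzero with sum zero. It would then express, for each $\omega\in\Omega$, one point of the unit circle as a strict convex combination of two others. The three points would coincide, contradicting the independence of pairs. Hence $\delta(\Omega)\ge r_\Omega(G_0)\ge3$. We put the projections of these strata in $\mathcal{B}_0$.

{\em Two points.} If $\Omega\ne\Gamma$ then $\delta(\Omega)\ge3$, by Lem.~\ref{le:tight}b. We put the projections of these strata, and of the sets in (\ref{eq:count2}), in $\mathcal{B}_0$. Outside $\mathcal{B}_0$, an itinerary $\cT$ can be singular only if $\cT^{\overline i\,\overline j}$ is a shift of $\cT$.

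By Lem.~\ref{le:words}, such a $\cT$ is a shift of a block-rotational $\cS$, with $G_0$ shifted to $\{0,ld\}$ and $2\le l\le q-2$. Changing both symbols of $\check\cS$ alters the number of $\sL$'s, so $\check\cS$ is nonsingular. This gives (a).

{\em One point.} Let $G_0=\{i\}$ and suppose both itineraries are singular. Their matrices share all columns but the $i^{\rm th}$.

Suppose the shared columns are dependent. Then $s$ lies in a one-parameter family of non-proportional solutions with the same sign pattern. By Lem.~\ref{le:tight}a, $\delta(\Omega)\ge2$ for all strata with $\Omega\ne\Gamma$. So by (\ref{eq:count}) and (\ref{eq:count2}) this family lies in a fixed set of pairs of dimension at most $p-2$. The points of $\mathcal{P}$ over which that set has a fibre of positive dimension have codimension at least three. We put them in $\mathcal{B}_0$.

Otherwise the two matrices have a common real left null vector $y$, and $y^\tr\one=0$ by (\ref{eq:scalar}). Thus $C_\sL^\tr y$ vanishes on $G_-\cup G_0$ and $C_\sR^\tr y$ vanishes on $G_+\cup G_0$. Let $\Omega'\subset X$ be the set on which $y(\omega)\ne0$. For fixed $y$, these two vectors range over all real vectors in $V_{\Omega'}$. So we have $|\Omega'|+\delta(\Omega')$ conditions on $\mathcal{P}$, while $y$ has $|\Omega'|-1$ degrees of freedom up to scaling. We put the cases with $\delta(\Omega')\ge2$ in $\mathcal{B}_0$.

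If $\delta(\Omega')=1$, let $H$ be given by Lem.~\ref{le:tight}a. Vectors in $V_{\Omega'}$ have constant modulus on the cosets of $H$, so $C_\sL^\tr y$ vanishes on $i+H$. Setting every symbol in $i+H$ to $\sL$ gives a non-primitive sequence with left null vector $y$. This gives (b).

{\em Passage to polynomials.} The set $\mathcal{B}_0$ is semialgebraic and has codimension at least three. It is invariant under rescaling the pairs $(\chi_\sL(\omega),\chi_\sR(\omega))$ by nonzero, conjugation-symmetric factors. Let $e$ be the degree of the greatest common divisor of the characteristic polynomials of $A_\sL$ and $A_\sR$. In the space $\R^{2N}$ of pairs $(\chi_\sL,\chi_\sR)$, those with $e\ge3$ have codimension at least three.

For $e\le2$, write $\chi_J=\phi\psi_J$ with $\psi_\sL,\psi_\sR$ coprime, $\deg\phi\le e$ and $\max_J\deg\psi_J=N-e$. A variation $\dot\chi_J$ is any polynomial of degree at most $N$ that vanishes at $0$. The kernel of
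\[
(\dot\chi_\sL,\dot\chi_\sR)\mapsto\psi_\sR\dot\chi_\sL-\psi_\sL\dot\chi_\sR
\]
consists of the pairs $\dot\phi\,(\psi_\sL,\psi_\sR)$ with $\deg\dot\phi\le e$ and $\dot\phi(0)=0$. Its image is therefore the space of all polynomials of degree at most $2N-e$ that vanish at $0$.

Since $2N-e\ge n-1$, we can prescribe the values of this expression on $X$. Using $\dot\phi$, we can then prescribe both $\dot\chi_\sL$ and $\dot\chi_\sR$ at the zeros of $\phi$ in $X$. Rescaling supplies the remaining directions in $\mathcal{P}$. So evaluation followed by rescaling is a submersion, and the preimage of $\mathcal{B}_0$ in $\R^{2N}$ has codimension at least three.

{\em Passage to matrices.} It suffices to show that the fibres of $(A_\sL,c)\mapsto(\chi_\sL,\chi_\sR)$ have dimension at most $N^2-N$. Let $k$ be the dimension of the largest $A_\sL$-invariant subspace of $\Sigma$. By (\ref{eq:transfer}), $\chi_\sR$ determines $c$ modulo this subspace. Matrices of size $j$ with a given characteristic polynomial form a set of dimension at most $j^2-j$. Choosing the subspace and then the three blocks of $A_\sL$, we see that the matrices with given $\chi_\sL$ and $k$ have dimension at most
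\[
k(N-1-k)+(k^2-k)+\big((N-k)^2-(N-k)\big)+k(N-k)=N^2-N-k .
\]
Adding $k$ for $c$ gives the bound. We take $\mathcal{B}$ to be the closure of the preimage of $\mathcal{B}_0$.
\end{proof}

\section{Attracting shrinking points}
\label{sec:REAL}

The preceding results do not involve stability. The next theorem shows that the list in Th.~\ref{th:class} cannot be shortened, even if only attracting solutions are counted.

\begin{theorem}
\label{th:real}
Let $\cS$ be block-rotational with $2\le l\le q-2$. For all sufficiently large $N$ there is a two-parameter family satisfying the hypotheses of Th.~\ref{th:unfold} that has an attracting $n$-cycle throughout the interiors of both $\Psi_1$ and $\Psi_2$, near the origin.
\end{theorem}

The proof is in Appendix \ref{sec:C}. It starts from a truncated cosine, the profile used for exact ring attractors in small threshold-linear networks \cite{NoHu24}, and turns this into a stable solution of a long recurrence.

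\section{Discussion}
\label{sec:CONC}

For $n<2N$, and away from bifurcations of shorter cycles, the only generic cause of a shrinking point is the identity $\cS^{\overline0\,\overline{ld}}=\cS^{(-d)}$. The mechanism that Simpson and Meiss offered as an example, a rotational solution of an iterate, thus produces the whole class. For prime $n$, and for $n<8$, the non-terminating members of the class are all rotational. In general there are at most $n^22^{n/4}$ of them up to shifts, an exponentially small fraction of all sequences.

Our results fall short of a complete picture in two ways. First, Th.~\ref{th:class} needs $n<2N$. For larger $n$ the maps of $\R^N$ do not fill out the space $\mathcal{P}$, and we have not excluded that they meet $\mathcal{B}_0$ in codimension two. Cor.~\ref{co:anyN} shows that any transversal shrinking point arising in this way would be an accident of low dimension. We expect that there are none. Second, we have not classified the tongues that emerge from resonances of shorter cycles, apart from the terminating points in Th.~\ref{th:unfold}.

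\appendix

\section{Proofs of Lems.~\ref{le:cut}--\ref{le:had}}
\label{sec:A}

The first two proofs uncross a set with its translates, as in Hamidoune's isoperimetric method \cite{Ha96}. We use the fact that a nonempty subset of $\Gamma$ whose translates are pairwise equal or disjoint is a coset of a subgroup.

\begin{proof}[Proof of Lem.~\ref{le:cut}]
If $\rho(\Omega)=0$, then $V_\Omega$ is invariant under multiplication by the indicator function of $R$. So $\Omega$ is invariant under every frequency occurring in this function. These frequencies generate $\Gamma$ because $\cT$ is primitive. Hence $\Omega=\emptyset$ or $\Gamma$.

Suppose the second claim fails. Take a smallest $\Omega$ with $\rho(\Omega)=1$ and $2\le|\Omega|\le n/2$. It is not a coset of any $H^\perp$, since $H$ would have exactly one mixed coset. So some translate $\Omega'\ne\Omega$ meets $\Omega$, and $\Omega\cup\Omega'\ne\Gamma$.

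Submodularity, applied to $\Omega,\Omega'$ and to $\Omega,\Gamma\setminus\Omega'$, gives $\rho(\Omega\cap\Omega')=\rho(\Omega\setminus\Omega')=1$. By minimality both sets are singletons, so $\Omega=\theta\{1,\omega\}$. Now $r_\Omega(R)+r_\Omega(L)=3$, so $R$ or $L$ lies in one coset of $H=\{k:\omega^k=1\}\ne G$. Since $|L|,|R|\ge2$ we have $H\ne0$. By primitivity $H$ has exactly one mixed coset, a contradiction.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{le:tight}]
We may assume that $\Omega$ is maximal among tight proper subsets of $\Gamma$. Let $\Theta=\Gamma\setminus\Omega$.

The space $V_\Omega$ contains no vector whose support is one point of $G_+$ and one of $G_-$. Otherwise, by tightness, it would contain a coordinate vector, and $\Omega=\Gamma$. On the other hand, by primitivity, every subgroup $H\ne0$ has a coset that meets both $G_+$ and $G_-$.

It follows that $\Theta$ is not a coset. For if $\Theta=\theta H^\perp$, then $H\neq0$ and $V_\Omega$ is defined by the relations $\sum\theta^{-k}v_k=0$, one on each coset of $H$. It would then contain a forbidden vector. So there is a {\em bad} $\theta$, meaning that $\theta\Theta\ne\Theta$ and $\theta\Theta\cap\Theta\ne\emptyset$.

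If $r_{\Omega\cap\theta\Omega}(G_0)=|G_0|$, then $\Omega\cup\theta\Omega$ is tight by submodularity. By maximality it equals $\Omega$ or $\Gamma$. Thus
\begin{equation}
r_{\Omega\cap\theta\Omega}(G_0)=|G_0|\quad\Longrightarrow\quad\theta\Theta=\Theta\ \text{ or }\ \theta\Theta\cap\Theta=\emptyset .
\label{eq:uncross}
\end{equation}

(a) For a bad $\theta$ we have $\Omega\cap\theta\Omega=\emptyset$, so $|\Omega|<n/2$. Then no two translates of $\Omega$ cover $\Gamma$. By (\ref{eq:uncross}) they are pairwise equal or disjoint, so $\Omega$ is a coset of some $H^\perp\ne\Gamma$. Finally $\delta(H^\perp)=1$.

(b) Let $G_0=\{i,j\}$ and $\pi(\omega)=\omega^{i-j}$. This is a homomorphism onto a group of order $m\ge2$. The hypothesis of (\ref{eq:uncross}) says that $\pi$ takes at least two values on $\Omega\cap\theta\Omega$. For a bad $\theta$ this set lies in one fibre of $\pi$, so $2|\Theta|>n-n/m$. Hence $|\Theta|>n/3$ if $m\ge3$.

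Let $\Lambda$ be the stabilizer of $\Theta$. We claim that
\begin{equation}
|\Theta|<n/2\quad\Longrightarrow\quad\pi(\Lambda)=\{1\}\ \text{ and }\ m\ge3 .
\label{eq:small}
\end{equation}
Indeed, for a bad $\theta$ the set $\Omega\cap\theta\Omega$ is then nonempty and $\Lambda$-invariant, which gives $\pi(\Lambda)=\{1\}$.

Suppose $m=2$. If $\Omega$ contained a whole fibre of $\pi$, then $V_\Omega$ would contain a vector with support $\{k,k+n/2\}$ for every $k$, and one of these is forbidden. So $\Theta$ meets both fibres, and there is a $\theta$ with $\pi(\theta)=-1$ and $\theta\Theta\cap\Theta\ne\emptyset$. The set $\Theta\cup\theta\Theta$ has at most $|\Theta|<n/2$ points in each fibre. By (\ref{eq:uncross}), $\theta\in\Lambda$, a contradiction. This proves (\ref{eq:small}), and with it $|\Omega|<2n/3$.

Now suppose $\Omega$ contains a generating set $\Omega_0$ with $1\in\Omega_0=\overline{\Omega_0}$. For $\omega\in\Omega_0$, the set $\Omega\cap\omega\Omega$ is $\Lambda$-invariant and contains $1$ and $\omega$. Choose $\omega\in\Omega_0\setminus\Lambda$, with $\pi(\omega)\ne1$ if possible. If this is not possible, then $\pi(\Lambda)\ne\{1\}$. In either case (\ref{eq:uncross}) gives $\omega\Theta\cap\Theta=\emptyset$, and so $|\Theta|<n/2$.

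By (\ref{eq:small}), $m\ge3$, so some $\omega\in\Omega_0$ has $\pi(\omega)^2\ne1$. It is not in $\Lambda$, so $\omega^{\pm1}\Theta\cap\Theta=\emptyset$. Take a bad $\theta$ and $\zeta\in\Theta\cap\theta\Theta$. Then $\zeta\omega$ and $\zeta\omega^{-1}$ lie in $\Omega\cap\theta\Omega$, and $\pi$ differs on them. This contradicts (\ref{eq:uncross}).
\end{proof}

\begin{proof}[Proof of Lem.~\ref{le:had}]
The dimension in question is that of $T=uW+wU$ for generic $(u,w)$. This space is the image of the linear map $(u',w')\mapsto uw'-wu'$. If its kernel is spanned by $(u,w)$, the trivial partition works.

Otherwise the kernel contains $(gu,gw)$ for a non-constant $g\in\C^E$. At a point of maximal rank, every derivative of a family of linear maps sends the kernel into the image. Hence $g(\dot uw-\dot wu)\in T$ for all $\dot u\in U$ and $\dot w\in W$, that is, $gT\subset T$. So $T$ is the direct sum of its restrictions to the level sets of $g$. We may take $(u,w)$ generic for every subset of $E$, and the result follows by induction on $|E|$.
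\end{proof}

\section{Proof of Lem.~\ref{le:key}}
\label{sec:B}

Put $G_+=R\setminus G_0$ and $G_-=L\setminus G_0$. Both are nonempty, by primitivity. Equation (\ref{eq:reg}) says that $u*w'-w*u'$ is a constant vector, where $*$ is convolution on $G$. We use induction on $n$.

{\em Step 1: reductions.} If $R=\{k\}$, take $s=e_k$. Then $w'$ is constant and vanishes at $k$, so $s$ is regular. The case $|L|=1$ is the same.

Suppose a subgroup $H\ne0,G$ has exactly one coset on which $\cT$ is not constant. After a shift this coset is $H$. The hypotheses of the lemma hold for $\cT|_H$ and $G_0\cap H$. If the exceptional case holds for $\cT|_H$, then it holds for $\cT$.

Otherwise there is an $s\in\C^H$ that vanishes on $G_0\cap H$ and is regular for $\cT|_H$. We may choose it generic, so that $u$ and $w$ are invertible under convolution on $H$. Extend $s$ by zero and let $s'$ solve (\ref{eq:reg}). Restricting to $H$ shows that $s'|_H$ is a multiple of $s$, so the constant is zero. On every other coset we obtain $u*s'=0$ or $w*s'=0$, so $s'$ vanishes there. Thus $s$ is regular.

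By Lem.~\ref{le:cut} we may now assume that
\begin{equation}
\rho(\Omega)\ge2\quad\text{for }2\le|\Omega|\le n-2 .
\label{eq:prime}
\end{equation}

{\em Step 2: a variety of maps.} For $\kappa\in\C^X$ let $E(\kappa)$ be the $(n-1)\times n$ matrix whose $(\omega,k)$ entry is $\omega^k$ for $k\in L$ and $\kappa_\omega\omega^k$ for $k\in R$. A generic $s$ vanishing on $G_0$ lies in the kernel of $E(\kappa)$ for $\kappa_\omega=-w(\omega)/u(\omega)$. It is regular exactly when $E(\kappa)$ has rank $n-1$. Let $Y$ be the closure of the set of these $\kappa$, an irreducible variety. We claim that $Y$ has codimension at most $|G_0|$.

By Lem.~\ref{le:had} and (\ref{eq:P2}), its codimension is $\sum_k\epsilon_k$ for some partition $\{\Omega_k\}$ of $X$, where
\[
\epsilon_k=|\Omega_k|+1-r_{\Omega_k}(G_+)-r_{\Omega_k}(G_-)=|G_0|+1-\delta(\Gamma\setminus\Omega_k).
\]
The trivial partition gives $|G_0|$. In any other partition, singletons have $\epsilon_k=0$. The remaining parts have $\epsilon_k\le|G_0|-1$, by (\ref{eq:prime}) and $\delta\ge\rho$.

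So the claim can fail only if $|G_0|=2$ and three parts have $\delta(\Gamma\setminus\Omega_k)=2$. One of these complements has more than $2n/3$ elements. It is then tight, since $\omega^{i-j}$ cannot be constant on it. This contradicts Lem.~\ref{le:tight}b and proves the claim. Applied with $G_0=\emptyset$, the claim shows that a generic $s\in\C^G$ is regular.

{\em Step 3: identifying $Y$.} Suppose that no $s$ vanishing on $G_0$ is regular. Then at a generic $\kappa\in Y$, all of whose entries are nonzero, $E(\kappa)$ has a left null vector $y$. This means that $y\in W$ and $\kappa y\in U$, where $W$ and $U$ are the spaces of $y\in\C^X$ with $\sum_\omega y_\omega\omega^k=0$ for all $k\in L$ and for all $k\in R$, respectively.

Let $\Omega$ be the support of $y$, so $|\Omega|\ge2$. The subspaces of $W$ and $U$ supported on $\Omega$ have total dimension $|\Omega|-\rho(\Omega)$. So the $\kappa$ with a given $\Omega$ have codimension at least $\rho(\Omega)+1$. By (\ref{eq:prime}) and Step 2 we must have $\Omega=X$ and $G_0=\{i,j\}$ with $i\neq j$. Moreover $Y$ is the closure of $\{y'/y:y'\in U,\,y\in W\}$, because this closure is irreducible and has codimension at least two.

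Let $a\ne b$ in $X$, and let $\Omega\subset X\setminus\{a,b\}$ be nonempty. We have $\dim U+\dim W=n-2$. Subtracting the subspaces supported on $X\setminus\Omega$ gives
\[
\dim U|_\Omega+\dim W|_\Omega-1=|\Omega|-2+\rho(X\setminus\Omega)\ge|\Omega| .
\]
By Lem.~\ref{le:had}, the projection of $Y$ that forgets $\kappa_a$ and $\kappa_b$ has dense image.

{\em Step 4: two families of minors.} Let $s(\kappa)\in\C^G$ be the vector of signed maximal minors of $E(\kappa)$. It lies in the kernel of $E(\kappa)$. By Step 2, a generic vector of $\C^G$ is a multiple of some $s(\kappa)$. Put
\[
q_a(\kappa)=\sum_{k\in R}s_k(\kappa)a^k,\qquad a\in X.
\]
Then $q_a\not\equiv0$, and $q_a$ vanishes on $Y$. Up to sign it is the determinant of $E(\kappa)$ with an extra row, equal to $a^k$ on $R$ and $0$ on $L$. A row operation shows that it does not depend on $\kappa_a$.

Next delete columns $i$ and $j$ from $E(\kappa)$, and let $y_a(\kappa)$ be the signed maximal minor that omits row $a$. It also vanishes on $Y$ and does not depend on $\kappa_a$. The $y_a$ are not all identically zero, since $s_i(\kappa)\not\equiv0$.

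For $b\ne a$, both $q_a$ and $y_a$ have degree at most one in $\kappa_b$. So the polynomial $y_a\,\partial q_a/\partial\kappa_b-q_a\,\partial y_a/\partial\kappa_b$ depends on neither $\kappa_a$ nor $\kappa_b$. It vanishes on $Y$, so by Step 3 it is identically zero. Hence $y_a=\gamma_aq_a$ for constants $\gamma_a$, not all zero.

{\em Step 5: two reflections.} The vector $(y_a)$ annihilates the columns $k\notin G_0$ of $E(\kappa)$. For $s=s(\kappa)$ we have $q_a=u(a)$ and $\kappa_aq_a=-w(a)$. Therefore, for generic $s$ and hence for all $s\in\C^G$,
\[
\sum_a\gamma_a\,u(a)\,a^k=0\quad(k\in G_-),\qquad\sum_a\gamma_a\,w(a)\,a^k=0\quad(k\in G_+).
\]
This says that the function $\gamma(h)=\sum_{a\in X}\gamma_aa^h$ vanishes on $G_-+R$ and on $G_++L$. It is nonzero and has sum zero over $G$, so it is nonzero at two distinct points $h_1,h_2$.

For $h=h_1,h_2$ we get $h-G_-\subset L$ and $h-G_+\subset R$. So the reflected sequence $k\mapsto\cT_{h-k}$ agrees with $\cT$ off $G_0$. It has the same number of $\sL$'s as $\cT$, so it is $\cT$ or $\cT^{\overline i\,\overline j}$. The two reflected sequences are shifts of one another by $h_1-h_2\ne0$, and they are distinct because $\cT$ is primitive. Hence $\cT^{\overline i\,\overline j}$ is a shift of $\cT$. \qed

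\section{Proof of Th.~\ref{th:real}}
\label{sec:C}

By (\ref{eq:hat}), the hypotheses of Th.~\ref{th:unfold} are symmetric under $x\mapsto-x$, which exchanges $\sL$ with $\sR$ and $l$ with $q-l$. So we assume $l\le q/2$. Let $H=\langle d\rangle$, and let $L$ refer to $\cS$.

{\em Step 1: a circulant.} Let $t$ vanish off $H$, with
\[
t_{kd}=\cos\frac{\pi l}{q}-\cos\frac{\pi(2k-l)}{q}.
\]
On $H$ this has the required signs, and it vanishes exactly at $0$ and $ld$. Let $w=\min(t,0)$, $w'=Z^{-d}w$ and $v=w-w'$.

Let $P_0$ and $P_1$ be the orthogonal projections onto the eigenspaces of $Z^d$ for $1$ and for $e^{\pm2\pi{\rm i}/q}$. Since $w$ is symmetric under $k\mapsto l-k$ and $\cos(\pi l/q)\ge0$, we have $t=Jw$ for a matrix $J=\mu_0P_0+\mu_1P_1$ with $\mu_0\le0<\mu_1$. In fact $\mu_1>1$, because $|w|^2=w^\tr Jw<\mu_1|w|^2$. Set
\[
C_\sR=I,\qquad C_\sL=Q=I-J+\one\one^\tr,\qquad\beta=\one^\tr w\ne0 .
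\]
Then $t$ solves (\ref{eq:scalar}) for $\cS$ and $\check\cS$. Also $\det B_\cS=\det Q_{LL}$, where $Q_{LL}$ is the principal submatrix on $L$.

Let $\mathcal{N}\subset\R^L$ be the range of $P_1$ on those cosets of $H$ that lie inside $L$. On $\mathcal{N}$ we have $Q_{LL}=(1-\mu_1)I$. The principal submatrix of $J$ on $L\cap H$ has at most two positive eigenvalues, and it fixes both $w$ and $w'$. So on $\mathcal{N}^\perp$ the matrix $(I-J)_{LL}$ is positive semidefinite, with kernel spanned by $w$ and $w'$. Hence $Q_{LL}$ is positive semidefinite there, with kernel spanned by $v$. Since $v_0\ne0$, the corresponding matrix for $\check\cS$ is positive definite on the complement of $\mathcal{N}$.

{\em Step 2: a path from the identity.} Let $A=P_1(Z^d-Z^{-d})$, which is antisymmetric and is invertible on the range of $P_1$. Put
\[
Q(\tau)=I+\tau(Q-I)+\tau(1-\tau)A=\sum_{k=0}^{n-1}Q_k(\tau)Z^k .
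\]
For $0\le\tau<1$ the matrix $Q(\tau)_{LL}$ preserves $\mathcal{N}$ and $\mathcal{N}^\perp$. It is invertible on $\mathcal{N}$, and its symmetric part is positive definite on $\mathcal{N}^\perp$. So $\det Q(\tau)_{LL}$ has no zero in $[0,1)$. Its zero at $\tau=1$ is simple, because $v^\tr Q'(1)v=-|v|^2$. In the same way, the determinant for $\check\cS$ has no zero in $[0,1]$.

{\em Step 3: a stable map.} For a real polynomial $\varphi$ with $\varphi(0)=0$ and $\varphi(1)=1$, set
\[
\chi_\sR=1,\qquad\chi_\sL(z)=\sum_{k=0}^{n-1}Q_k(\varphi(z^n))z^k .
\]
For all large $N$ these come from companion matrices that differ only in their first column. Take $b=\beta e_1$. Then $C_\sL=Q$.

By Lem.~\ref{le:scalar}, $\det(I-\lambda M_\cT)=\Phi_\cT(\varphi(\lambda),\lambda)$ for a polynomial $\Phi_\cT$ that does not depend on $\varphi$. Here $\Phi_\cT(0,\lambda)=1$, and $\Phi_\cT(\tau,1)$ is the determinant of Step 2. We want no zeros in $|\lambda|\le1$ for $\cT=\cS,\check\cS$, other than a simple zero at $\lambda=1$ for $\cS$.

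First take $\varphi_r(\lambda)=\log(1-r\lambda)/\log(1-r)$ with $r\to1^-$. Suppose there are zeros $\lambda_r$ in the closed disc with $(\varphi_r(\lambda_r),\lambda_r)\to(\tau,\lambda)$ along a sequence. Then $\tau\in[0,1]$, and $\tau=0$ unless $\lambda=1$. By Step 2, $\cT=\cS$ and $(\tau,\lambda)=(1,1)$.

Near this point the zeros of $\Phi_\cS$ satisfy $|1-\tau|\le C|1-\lambda|$. But $\tau=1$ forces $|1-r\lambda_r|\le\sqrt{1-r}$ eventually. Integrating $\varphi_r'$ along $[\lambda_r,1]$, where its argument varies by less than $\pi/2$, gives
\[
|1-\varphi_r(\lambda_r)|\ge\frac{r\,|1-\lambda_r|}{\sqrt{2(1-r)}\,|\log(1-r)|}.
\]
So $\lambda_r=1$ for $r$ near $1$. This zero is simple, since $\varphi_r'(1)\to\infty$.

Fix such an $r$ and let $\varphi$ be a Taylor polynomial of $\varphi_r$ of high degree, scaled so that $\varphi(1)=1$. By Hurwitz's theorem it has the required property. Thus all eigenvalues of $M_{\check\cS}$ and $M_\cS$ lie inside the unit circle, except for a simple eigenvalue $1$ of $M_\cS$.

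{\em Step 4: two parameters.} Take $N\ge n$. Changing the coefficients of $z,\ldots,z^n$ in $\chi_\sL$ then realizes any perturbation of the circulant $Q$. Consider the family $Q+\xi_1I+\xi_2A$. With $c_k$ as in \S\ref{sec:UNFOLD},
\[
B_\cS t=\beta\one+\eta c_0,\qquad B_\cS t^+=\beta\one+\nu c_{(l-1)d}.
\]
Differentiate, and pair with the left null vector $v$ of $B_\cS$. This gives $v^\tr\dot Qw=\dot\eta\,v^\tr c_0$ and $v^\tr\dot Qw'=\dot\nu\,v^\tr c_{(l-1)d}$.

For $\dot Q=I$ the left sides are $|v|^2/2$ and $-|v|^2/2$. For $\dot Q=A$ both equal $(1-\cos(4\pi/q))|P_1w|^2\ne0$. Hence $(\xi_1,\xi_2)\mapsto(\eta,\nu)$ is locally invertible.

{\em Step 5: the signs off $H$.} Change $t$ to $-\varepsilon$ or $\varepsilon$ on each other coset of $H$, according as $\cS$ is $\sL$ or $\sR$ there. This affects $u(\omega)$ and $w(\omega)$ only for $\omega\in H^\perp$, where $w(\omega)=\beta+O(\varepsilon)\ne0$. So an $O(\varepsilon)$ change in $Q$ restores (\ref{eq:scalar}).

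The map is now at an $\cS$-shrinking point. In particular $\cS$ is still singular, and the conclusions of Steps 3 and 4 persist for small $\varepsilon>0$. The $\check\cS$-cycle is attracting in the interior of $\Psi_1$. In the interior of $\Psi_2$ we have $\Delta>0$ and $D_{\check\cS}>0$, so $D_\cS>0$. The eigenvalue of $M_\cS$ near $1$ is therefore less than $1$, and the $\cS$-cycle is attracting. \qed

\begin{thebibliography}{99}

\bibitem{Be20} D.I.~Bernstein. Generic symmetry-forced infinitesimal rigidity: translations and rotations. arXiv:2003.10529, 2020.

\bibitem{Bo25} P.~Boyland. Pinched Arnol'd tongues for families of circle maps. arXiv:2506.02988, 2025.

\bibitem{CaGa96} D.K.~Campbell, R.~Galeeva, C.~Tresser and D.J.~Uherka. Piecewise linear models for the quasiperiodic transition to chaos. {\em Chaos}, 6:121--154, 1996.

\bibitem{DiBu08} M.~di~Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk. {\em Piecewise-smooth Dynamical Systems: Theory and Applications.} Springer, 2008.

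\bibitem{Ga21} D.~Gabric. Words that almost commute. arXiv:2110.01120, 2021.

\bibitem{GlMa25} P.~Glendinning, S.~Ma and J.~Montaldi. Piecewise linear circle maps and conjugation to rigid rational rotations. arXiv:2505.13689, 2025.

\bibitem{Ha96} Y.O.~Hamidoune. An isoperimetric method in additive theory. {\em J. Algebra}, 179:622--630, 1996.

\bibitem{NoHu24} M.~Noorman, B.K.~Hulse, V.~Jayaraman, S.~Romani and A.M.~Hermundstad. Maintaining and updating accurate internal representations of continuous variables with a handful of neurons. {\em Nature Neuroscience}, 27:2207--2217, 2024.

\bibitem{Si17} D.J.W.~Simpson. The structure of mode-locking regions of piecewise-linear continuous maps: I. Nearby mode-locking regions and shrinking points. {\em Nonlinearity}, 30:382--444, 2017.

\bibitem{Si18} D.J.W.~Simpson. The structure of mode-locking regions of piecewise-linear continuous maps: II. Skew sawtooth maps. {\em Nonlinearity}, 31:1905--1939, 2018.

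\bibitem{Si24} D.J.W.~Simpson. The necessity of the sausage-string structure for mode-locking regions of piecewise-linear maps. {\em Physica D}, 462:134142, 2024.

\bibitem{SiMe09} D.J.W.~Simpson and J.D.~Meiss. Shrinking point bifurcations of resonance tongues for piecewise-smooth, continuous maps. {\em Nonlinearity}, 22:1123--1144, 2009. Numbering follows arXiv:0809.3510.

\bibitem{SiMe10} D.J.W.~Simpson and J.D.~Meiss. Resonance near border-collision bifurcations in piecewise-smooth, continuous maps. {\em Nonlinearity}, 23:3091--3118, 2010.

\bibitem{SiTu17} D.J.W.~Simpson and C.P.~Tuffley. Subsumed homoclinic connections and infinitely many coexisting attractors in piecewise-linear maps. arXiv:1611.00067, 2016.

\bibitem{SzOs09} R.~Szalai and H.M.~Osinga. Arnol'd tongues arising from a grazing-sliding bifurcation. {\em SIAM J. Appl. Dyn. Syst.}, 8:1434--1461, 2009.

\bibitem{YaHa87} W.-M.~Yang and B.-L.~Hao. How the Arnol'd tongues become sausages in a piecewise linear circle map. {\em Comm. Theoret. Phys.}, 8:1--15, 1987.

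\end{thebibliography}

\end{document}
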